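\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Volt}{{\mathbf V}}
\newcommand{\del}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\title[Noncommuting Differential Operators]{Noncommuting Differential Operators\\ and the Painlev\'e Property}
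\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We develop a structure theory for noncommutative algebras of ordinary differential operators, parallel to the classical theory of commutative ones. We prove that such an algebra is controlled by its leading coefficients. Wherever these are holomorphic, all the other coefficients continue meromorphically, away from an explicit discrete set, and their poles lie at the cusps of a $\D$-bundle on which the algebra acts. The other coefficients also satisfy differential equations of finite order over the leading ones, and this gives a formula for the Gelfand-Kirillov dimension of the algebra. Dimension two turns out to be distinguished. The coefficients of {\em every} algebra of dimension two solve algebraic differential equations with the Painlev\'e property, while an algebra of larger dimension has no moduli beyond Darboux transformations once its leading coefficients are fixed. Nothing is assumed about the form of the relations among the operators.

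\subsection{A Brief History of the Problem}
Commutative algebras of ordinary differential operators were classified by Burchnall and Chaundy \cite{BC} and Krichever \cite{Kr} in terms of sheaves on spectral curves. A remarkable feature of that theory is that an algebraic hypothesis has a global analytic consequence. If two commuting operators have coprime orders and constant leading coefficients, then, after conjugation by a function, all their coefficients are meromorphic on the whole plane \cite{SW}.

Similar behavior is known for particular noncommutative relations. The string equation $[P,L]=1$ leads to the first Painlev\'e equation and its higher analogs \cite{Mo}, and the relation $[L,P]=P$ leads to the fourth and fifth \cite{VS}. Here the special shape of the relation supplies a linear differential or difference equation in the spectral parameter. The usual explanation of meromorphy is then the theorem of Malgrange and Miwa on isomonodromic deformations \cite{Ma,Mi}. Kac and Schwarz \cite{KS,Sc} described solutions of the string equation as points of the Sato Grassmannian preserved by two microdifferential operators, and Schwarz regards them as quantum spectral curves.

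Our starting point is the work of Ben-Zvi and Nevins \cite{BN}. They identify the whole Sato Grassmannian with a moduli space of $\D$-bundles on the disc, interpret its points as noncommutative Krichever data, and explain the poles of Lax operators as cusps of $\D$-bundles. Krichever's solutions arise when the $\D$-bundle has a commutative algebra of endomorphisms. We ask what a {\em noncommutative} algebra of endomorphisms forces. As far as we know, earlier answers all concern prescribed relations such as the two above.

\subsection{Singularities}
Let $\D=\C[\![x]\!][\del]$. Throughout the paper, $A\subset\D$ is a finitely generated, noncommutative $\C$-algebra containing a fixed {\em normalized} operator
\[
L=\del^N+u_2\del^{N-2}+\dots+u_N,\qquad N\geq1 .
\]
Near a general point, a change of variable and conjugation by a function bring any finitely generated noncommutative algebra with holomorphic coefficients to this form.

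Let $\Oo\subset\C[\![x]\!]$ be the span of the leading coefficients of all elements of $A$, and let $\Oo_0$ be the span of those coming from operators of order divisible by $N$. Both are rings. Let $F$ be the fraction field of $\Oo$, and let $K\subset\C(\!(x)\!)$ be the differential field generated by all coefficients of elements of $A$.

A {\em domain for $\Oo$} is a simply connected Riemann surface $\Sigma$, with a base point $q_0$ and a nowhere vanishing holomorphic vector field $\del$, such that each element of $\Oo$ is the Taylor series at $q_0$ of a holomorphic function on $\Sigma$. Taylor series are always taken in a coordinate $x$ with $\del x=1$. Put
\[
Z=\{q\in\Sigma : f'(q)=0\text{ for all }f\in\Oo_0\}.
\]
This set is discrete.

\begin{thm}[See Section \ref{continuation}]\label{main}
Let $\Sigma$ be a domain for $\Oo$. Then the coefficients of all elements of $A$ converge near $q_0$. They continue meromorphically along every path in $\Sigma$ that starts at $q_0$ and afterwards avoids $Z$.
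\end{thm}

At each point reached in this way $A$ preserves a $\D$-lattice in the sense of \cite{BN}, and poles occur only where this lattice leaves the big cell (Proposition \ref{cusps}). Branching at $Z$ does occur (Section \ref{examples}). Noncommutativity is essential: the algebra $\C[L]$ has constant leading coefficients for any $u_2,\dots,u_N$.

\subsection{Growth and the Painlev\'e Property}
The Gelfand-Kirillov dimension of $A$ is $\GK A=\limsup_n\log\dim\Lambda^n/\log n$, where $\Lambda$ is a finite-dimensional generating subspace containing $1$.

\begin{thm}[See Section \ref{growth section}]\label{growth}
The extension $K/F$ has finite transcendence degree, and
\[
\GK A=1+\trdeg_\C F .
\]
In particular, $\GK A$ is an integer or infinite. It is finite if and only if every coefficient of every element of $A$ satisfies an algebraic differential equation.
\end{thm}

Commutative algebras containing $L$ have dimension one. In the next case, Theorems \ref{main} and \ref{growth} combine as follows.

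\begin{thm}[See Section \ref{growth section}]\label{painleve}
Suppose that $\GK A<3$. Then $X=\spec\Oo$ is an affine algebraic curve, and the coefficients of $A$ converge and satisfy algebraic differential equations. They extend to meromorphic functions on the universal cover of the cofinite subset
\[
X^\circ=\{q\in X : f'(q)\neq0\text{ for some }f\in\Oo_0\}.
\]
\end{thm}

Thus slow growth alone implies the Painlev\'e property, and the fixed singularities can be read off from the leading coefficients. The bound $3$ is sharp.

\subsection{Moduli}
The moduli of a commutative algebra of operators are sheaves on its spectral curve. Our last theorem describes the moduli of a noncommutative one.

\begin{thm}[See Section \ref{moduli section}]\label{moduli}
Let $\rho:A\to\D$ be a homomorphism that preserves orders and leading coefficients. Then $\rho(a)=SaS\inv$ for an invertible microdifferential operator $S$ of some complex order. Moreover, at least one of the following holds:
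\begin{enumerate}
\item $S$ is a Darboux transformation: $R_2S=R_1$ for some nonzero $R_1,R_2\in\D$.
\item The operators of order at most $n$ in $A$ form a space of dimension $O(n^2)$. In particular $\GK A=2$, and Theorem \ref{painleve} applies.
\end{enumerate}
\end{thm}

For instance, suppose that $S$ conjugates $L$, and a single differential operator $P$ with $[L,P]\neq0$, to differential operators. Unless $S$ is a Darboux transformation, the coefficients of $L$ and $P$ must then solve algebraic differential equations with the Painlev\'e property.

\subsection{Methods}
We conjugate $L$ to $\del^N$ and obtain a copy of $A$ inside the microdifferential operators, which we call a {\em model}. The main observation is that, for noncommutative $A$, the model is determined by the leading coefficients up to conjugation by an operator with constant coefficients. This is reminiscent of the description of symbol-preserving automorphisms of the full microdifferential algebra in \cite{SKK}. It follows that the model has no singularities on $\Sigma$, so the movable singularities all come from a point of the Sato Grassmannian that the model preserves. We show that such a point has a Gevrey radius depending only on the model.

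Several tools are borrowed. We use the companion matrix of \cite{Sc}. The passage from Gevrey scattering data to meromorphic potentials through Fredholm theory is the method of Domrin \cite{Do}, which we carry out with a Gelfand-Levitan equation \cite{GL}. The dimension count in Theorem \ref{moduli} was suggested by the work of Casper and Yakimov on the growth of Fourier algebras of bispectral functions \cite{CY}.

\subsection{Further Directions}
We do not list the algebras of dimension two. Artin's conjectural classification of noncommutative surfaces \cite{Ar} suggests that each is birational to the ring of differential operators on a curve, and hence that the equations in Theorem \ref{painleve} are isomonodromy equations in the classical sense. We neither prove nor use this. It would also be interesting to treat matrix and difference operators.

\subsection{Contents}
Section \ref{background} fixes notation. Section \ref{heart} states two technical theorems and derives the main results from them. These two theorems are proved in Sections \ref{rigidity section} and \ref{analytic section}. Section \ref{appendix} is an appendix containing a standard estimate for wave operators.

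\section{Background Material}\label{background}
In this section we recall what we need about microdifferential operators and record some elementary facts about leading coefficients.

\subsection{Microdifferential Operators and the Sato Grassmannian}
Let $\cE=\C[\![x]\!](\!(\del\inv)\!)$, let $\cE_n$ consist of the operators of order at most $n$, and let $\Volt=1+\cE_{-1}$ be the Volterra group. The Leibniz rule also defines products of operators in $\del^\alpha\cE$ for $\alpha\in\C$. We write $\Ad(S)$ for conjugation by $S$.

The algebra $\cE$ acts on $V=\cE/\cE x=\C(\!(z\inv)\!)$, with $\del$ acting as $z$ and $x$ as $-d/dz$. Operators of complex order act in the same way between the spaces $z^\alpha V$. We use three standard facts \cite{Mu}, valid over any field of characteristic zero.
\begin{enumerate}
\item (Schur) If $L$ is normalized, then $ULU\inv=\del^N$ for some $U\in\Volt$.
\item (Sato) An element of $\cE$ preserves $\C[z]\subset V$ if and only if it lies in $\D$.
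\item For $U\in\Volt$, the space $U\cdot\C[z]$ is complementary to $z\inv\C[\![z\inv]\!]$. That is, it lies in the big cell of the Sato Grassmannian.
\end{enumerate}
Following \cite{BN}, a {\em $\D$-lattice} is a finitely generated right $\D$-submodule $M\subset\cE$ with $M\cE=\cE$. These correspond to the points of the full Grassmannian. The {\em generic} ones, which correspond to the big cell, are the modules $U\D$ with $U\in\Volt$.

\subsection{Analytic Operators}\label{analytic background}
An operator $\sum_{j\geq0}a_j\del^{m-j}$ is {\em analytic} at a point if, on some neighborhood of that point, all $a_j$ are holomorphic and $|a_j|\leq C^{j+1}j!$. The operators analytic at a point form an algebra. It contains the inverses of its elements that lie in $\Volt$, and it is stable under formal adjoints and under $\Ad(\del^\alpha)$; see \cite{BK,SKK}. By taking adjoints, one may equally impose the estimate on coefficients written to the right of the powers of $\del$.

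\begin{defn}
An operator $P=\sum_{j,a\geq0}p_{ja}\del^{m-j}x^a$ has {\em radius at least $r$} if
\[
\sum_{j,a}|p_{ja}|\,r_0^{\,j+a}/j!<\infty\qquad\text{for all }0<r_0<r .
\]
We apply the same term to elements of $V$, viewed as operators with constant coefficients.
\end{defn}

This condition is preserved by sums, by left multiplication by $\del^{\pm1}$, and by right multiplication by $\del$. An operator has positive radius exactly when it is analytic at $0$. If $P$ is analytic at $q$, Cauchy's inequalities give a single $r>0$ such that the Taylor expansion of $P$ at each point near $q$ has radius at least $r$.

\subsection{Leading Coefficients}
Write $A_n=A\cap\cE_n$.

\begin{lemma}\label{leading}
\mbox{}
\begin{enumerate}
\item The derivative of a leading coefficient is zero or a leading coefficient. In particular, $\Oo$ is a differential ring.
\item Some leading coefficient is nonconstant.
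\item Some leading coefficient has a simple zero at $x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P=f\del^m+\cdots$, then $[L,P]=Nf'\del^{m+N-1}+\cdots$. This gives (1).

If all leading coefficients were constant, then $\dim A_n\leq n+1$ and $\GK A=1$. A finitely generated domain of dimension one is finite over its center \cite{SmW}, so over $\C$ it is commutative by Tsen's theorem. This gives (2).

By (1) and (2), there is $P=f\del^m+\cdots\in A$ with $f'(0)\neq0$. If $f(0)=0$ we are done. Otherwise $P^N-f(0)^NL^m$ has the required leading coefficient.
\end{proof}

The $N$th power of a leading coefficient lies in $\Oo_0$. So $\Oo_0\neq\C$, and $Z$ is indeed discrete.

\section{Noncommutative Algebras of Differential Operators}\label{heart}
In this section we prove the theorems of the introduction, assuming two results whose proofs are deferred.

\subsection{Models and Their Invariant Subspaces}
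\begin{defn}
Fix an embedding of differential $\C$-algebras $\Oo\to\C[\![x]\!]$. A {\em model} of $A$ is a homomorphism $\phi:A\to\cE$ that preserves orders, acts on leading coefficients by this embedding, and satisfies $\phi(L)=\del^N$. When the embedding is Taylor expansion at a point $q$ of a domain $\Sigma$, we speak of a {\em model at $q$}.
\end{defn}

By Schur's theorem, $\Ad(U)$ is a model for a suitable $U\in\Volt$. The first deferred result is algebraic, and is proved in Section \ref{rigidity section}.

\begin{thm}\label{rigidity}
\mbox{}
\begin{enumerate}
\item If $\phi$ and $\psi$ are models for the same embedding, then $\phi=\Ad(g\del^\alpha)\circ\psi$ for some $\alpha\in\C$ and $g\in1+\del\inv\C[\![\del\inv]\!]$.
\item Let $\Delta$ be a simply connected open neighborhood of $q\in\Sigma$ on which the derivative of some leading coefficient has no zeros. Then all coefficients of any model at $q$ are holomorphic on $\Delta$.
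\item The extension $K/F$ has finite transcendence degree.
\end{enumerate}
\end{thm}

The second is analytic, and is proved in Section \ref{analytic section}. Call an operator $U=1+\sum_{j\geq1}\del^{-j}s_j(x)$ {\em tame} on an open set if the $s_j$ are holomorphic outside a common closed discrete subset, at each point of which they have poles of order bounded independently of $j$.

\begin{thm}\label{gevrey}
Let $U\in\Volt$. Suppose that $W=U\cdot\C[z]$ is preserved by $\del^N$ and by an operator $P\in\cE$ of radius at least $r$. Suppose that the leading coefficient of $P$ is $xe(x)$, where $e$ has no zeros in $|x|<r$. Then:
\begin{enumerate}
\item Every element of $W$ has radius at least $r$.
\item The coefficients of $U$ converge, and $U$ extends to a tame operator on $|x|<r/2$.
\end{enumerate}
\end{thm}

What matters is that the disc in (2) does not depend on $W$.

\subsection{Meromorphic Continuation}\label{continuation}
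We first express the finiteness in Theorem \ref{rigidity}(3) as a system of differential equations.

\begin{lemma}\label{B}
Let $k\subset K$ be a differential subfield containing $\C$, with $\trdeg_kK<\infty$. Then the coefficients of $A$ lie in a finitely generated $k$-subalgebra $B\subset K$ that is closed under differentiation.
\end{lemma}
\begin{proof}
Any $c\in K$ satisfies a polynomial equation $p(c,\dots,c^{(n)})=0$ over $k$. Choose one of least order, and of least degree in $c^{(n)}$. Then $s=\del p/\del c^{(n)}$ is a nonzero element of $K$, and differentiating the equation shows that $k[c,\dots,c^{(n)},s\inv]$ is closed under differentiation. Let $B$ be generated by these rings as $c$ runs over the coefficients of a finite generating set of $A$.
\end{proof}

Now fix a domain $\Sigma$ for $\Oo$. Elements of $F$ are meromorphic functions on $\Sigma$.

\begin{lemma}\label{local solutions}
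There is a closed discrete set $Z_1\subset\Sigma$ with the following property. For each $q\notin Z_1$ there is a homomorphism $\rho_q$ from $A$ to the holomorphic differential operators on a disc around $q$ that preserves orders and leading coefficients, and for which $\rho_q(L)$ is normalized.
\end{lemma}
\begin{proof}
Apply Lemma \ref{B} with $k=F$. Write $B=F[y_1,\dots,y_n]/(p_1,\dots,p_s)$, where the $y_j$ include the coefficients of a generating set of $A$. Choose polynomials $Q_j$ with $y_j'=Q_j(y)$ in $B$. These formulas extend the derivation of $F$ to $F[y]$, and $p_i'=\sum_jr_{ij}p_j$ for some $r_{ij}\in F[y]$.

Let $F_1\subset F$ be a finitely generated $\C$-algebra containing the coefficients of all $p_i$, $Q_j$, $r_{ij}$. Since $B\neq0$, the map $\spec F_1[y]/(p_1,\dots,p_s)\to\spec F_1$ is dominant. By Chevalley's theorem we may make it surjective by inverting an element of $F_1$. Let $Z_1$ be the set of poles of the generators of $F_1$.

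For $q\notin Z_1$, choose $y^0\in\C^n$ with $p_i(q,y^0)=0$ for all $i$, and solve $y_j'=Q_j(x,y)$, $y(q)=y^0$, on a disc. The functions $p_i(x,y(x))$ satisfy a homogeneous linear system and vanish at $q$, so they vanish identically. We obtain an $F$-linear homomorphism of differential rings from $B$ to the meromorphic functions on the disc, under which the $y_j$ are holomorphic. Applying it to coefficients defines $\rho_q$.
\end{proof}

\begin{prop}\label{global model}
There is $U\in\Volt$ such that $\phi=\Ad(U)$ is a model at $q_0$, and each $\phi(a)$ extends to an operator on $\Sigma$ that is analytic at every point.
\end{prop}
\begin{proof}
Start with any $U$ given by Schur's theorem. By Lemma \ref{leading}, $\Sigma$ is covered by discs $\Delta$ as in Theorem \ref{rigidity}(2). A model at one point of such a disc extends to a model at all of its points. Since $\Sigma$ is simply connected, the coefficients of $\phi$ are holomorphic on $\Sigma$. It remains to obtain the estimates.

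Let $q\notin Z_1$. Lemma \ref{wave} gives an operator $U_q$ conjugating $\rho_q(L)$ to $\del^N$, such that $U_q$ and $U_q\inv$ are analytic on a disc $\Delta_q$ around $q$. Then $\psi_q=\Ad(U_q)\circ\rho_q$ is a model that is analytic on $\Delta_q$. By Theorem \ref{rigidity}(1),
\begin{equation}\label{compare}
\phi=\Ad(g_q\del^{\alpha_q})\circ\psi_q .
\end{equation}
This is an identity of Taylor series at $q$, so it holds on $\Delta_q$. Replace $U$ by $g_q\inv U$ for one such $q$. The open set $\Omega$ on which all $\phi(a)$ are analytic is then nonempty.

Suppose that $q\notin Z_1$ lies in the closure of $\Omega$. Take Taylor expansions at a point of $\Delta_q\cap\Omega$. By \eqref{compare}, the space $g_qU_q\cdot\C[z]$ is preserved by the model $\Ad(\del^{-\alpha_q})\circ\phi$, which is analytic at this point. The proof of Lemma \ref{leading}(3) supplies an element of $A$ whose leading coefficient has a simple zero there. By Theorem \ref{gevrey}(1), the series $g_qU_q\cdot1$ has positive radius. So does $U_q\cdot1=1+O(z\inv)$, and hence so does their quotient $g_q$. Now \eqref{compare} shows that $q\in\Omega$.

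Since $\Sigma\setminus Z_1$ is connected, it lies in $\Omega$. The estimates extend across the points of $Z_1$ by the maximum principle, applied to each coefficient on a small circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $U$ and $\phi$ as in Proposition \ref{global model}. Since $a=U\inv\phi(a)U$, it suffices to continue $U$ as a tame operator along the given path $\gamma:[0,1]\to\Sigma$. The space $U\cdot\C[z]$ is preserved by $\phi(A)$. So Lemma \ref{leading}(3) and Theorem \ref{gevrey} show that the coefficients of $U$ are holomorphic on a disc around $q_0$.

Suppose that $U$ has been continued along $\gamma|_{[0,t)}$, where $t>0$, and put $q=\gamma(t)$. Since $q\notin Z$, there is $P=f\del^m+\cdots\in A$ with $N\mid m$ and $f'(q)\neq0$. Write $\Delta(q,r)$ for a disc in the coordinate $x$. Choose $r$ so small that $f$ is injective on $\Delta(q,2r)$ and $\phi(P)$ has radius at least $r$ at every point of $\Delta(q,r)$.

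Choose $t'<t$ with $\gamma([t',t])\subset\Delta(q,r/4)$. Then choose $q'\in\Delta(q,r/4)$, close to $\gamma(t')$, at which the continuation of $U$ is holomorphic. The operators $U\inv\phi(a)U$ remain differential under continuation. Hence at $q'$ the space $U\cdot\C[z]$ is preserved by $\del^N$ and by
\[
\phi\bigl(P-f(q')L^{m/N}\bigr)=\phi(P)-f(q')\del^m .
\]
The leading coefficient $f-f(q')$ has a simple zero at $q'$ and no other zero in $\Delta(q',r)$. Theorem \ref{gevrey} extends $U$ to $\Delta(q',r/2)$, which contains $\Delta(q,r/4)$. Thus the continuation reaches $t$ and passes it, and so it exists along all of $\gamma$.
\end{proof}

\subsection{Poles and Cusps}
We now describe what happens at a pole. Continue $U$ as above to a point $q$, and expand it there. This gives an element of $\C(\!(x)\!)(\!(\del\inv)\!)$.

\begin{prop}\label{cusps}
The module $M=\cE\cap U\,\C(\!(x)\!)[\del]$ is a $\D$-lattice, and $\phi(A)M\subset M$. It is generic if and only if $U$ has no pole at $q$.
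\end{prop}
\begin{proof}
Tameness gives $Ux^k\in\cE$ for large $k$. The operator $(U^*)\inv$ conjugates the adjoint algebra $A^*$ to the analytic model $a^*\mapsto\phi(a)^*$, so it is tame as well. Hence $x^kU\inv\in\cE$ for large $k$, and
\[
x^k\cE\subset U\inv\cE\subset x^{-k}\cE .
\]
The right $\D$-module $x^{-k}\D/x^k\D$ is a finite direct sum of copies of $\D/x\D$. The induced module $\cE/x\cE$ contains $\D/x\D$, is simple, and has only scalar endomorphisms. So every submodule of $x^{-k}\cE/x^k\cE$ is generated by its intersection with $x^{-k}\D/x^k\D$.

It follows that $M'=U\inv\cE\cap x^{-k}\D$ is finitely generated and that $M'\cE=U\inv\cE$. Since $M=UM'$, it is a $\D$-lattice. It is stable under $\phi(A)$ because $\phi(a)U=Ua$.

If $U\in\Volt$, then $M=U\D$. Conversely, if $M=U_1\D$ with $U_1\in\Volt$, then $U\inv U_1$ is a monic differential operator of order zero, so $U=U_1$.
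\end{proof}

\subsection{Growth}\label{growth section}
\begin{proof}[Proof of Theorem \ref{growth}]
The first assertion is Theorem \ref{rigidity}(3). If $P_1,\dots,P_d\in A$ have algebraically independent leading coefficients, then the monomials $L^{i_0}P_1^{i_1}\cdots P_d^{i_d}$ have linearly independent principal symbols. Hence $\GK A\geq1+\trdeg_\C F$.

Suppose that $d=\trdeg_\C F$ is finite. Then so is $\trdeg_\C K$, and Lemma \ref{B} applies with $k=\C$. Let $B_n$ be the span of the products of at most $n$ generators of $B$. Differentiation raises this filtration by a bounded amount. By the Leibniz rule, there is therefore a constant $c$ such that each element of $\Lambda^n$ has order at most $cn$ and coefficients in $B_{cn}$. Filtering by order, we get
\[
\dim\Lambda^n\leq(cn+1)\dim(\Oo\cap B_{cn}).
\]
Let $\overline B$ be the image of $B$ in the quotient of the finitely generated $F$-algebra $FB$ by a maximal ideal. This quotient is a finite extension of $F$. So $\overline B$ is a finitely generated domain of dimension $d$ into which $\Oo$ embeds. Hence $\dim(\Oo\cap B_n)=O(n^d)$ and $\GK A\leq d+1$.

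Finally, $K$ is finitely generated as a differential field. Its transcendence degree over $\C$ is therefore finite exactly when all the coefficients are differentially algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{painleve}]
By Theorem \ref{growth} and Lemma \ref{leading} we have $d=1$, and the coefficients are differentially algebraic. View $\Oo\subset\overline B$ as functions on the complete smooth curve with function field $\operatorname{Frac}\overline B$. Their poles lie in a finite set, so some $h\in\Oo$ has a pole wherever any element of $\Oo$ has one. Then $\Oo$ lies in the integral closure of $\C[h]$, which is a finite $\C[h]$-module. Thus $X$ is an affine curve.

The derivation of $\Oo$ is a vector field on $X$. The open set $X'$ on which it does not vanish is smooth, because derivations preserve the ideal of the singular locus \cite{Se}. This set contains $X^\circ$. By Lemma \ref{leading}(3), it also contains the point given by evaluation at $x=0$. The universal cover of $X'$ is therefore a domain for $\Oo$, in which $Z$ is the preimage of $X'\setminus X^\circ$. Now apply Theorem \ref{main}.
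\end{proof}

\begin{remark}
The derivation of $B$ is a system of algebraic differential equations, of which $A$ provides one solution. Any point of $\spec B$ over $X'$ gives a Taylor homomorphism $B\to\C[\![x]\!]$ that is injective on $\Oo$. It therefore gives another copy of $A$ in $\D$, with the same curve $X^\circ$. So the theorem applies to the coefficients along all of these solutions, and its branch points are fixed in the usual sense.
\end{remark}

\subsection{Moduli and Darboux Transformations}\label{moduli section}
\begin{proof}[Proof of Theorem \ref{moduli}]
After conjugating by a unit of $\C[\![x]\!]$, we may assume that $\rho(L)$ is normalized. Schur's theorem turns both $\rho$ and the inclusion of $A$ into models. Theorem \ref{rigidity}(1) then gives $\rho=\Ad(S)$ with $S\in\del^\alpha\Volt$.

Consider the Borel transform
\[
\beta:z^{-\alpha}V\longrightarrow x^{\alpha}\C(\!(x)\!),\qquad z^{-s}\longmapsto x^{s-1}/\Gamma(s).
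\]
It is $\D$-linear for the usual action on the target. It is injective if $\alpha\notin\Z$, and has kernel $\C[z]$ if $\alpha\in\Z$. Put $T=\beta\circ S\inv:\C[z]\to x^\alpha\C(\!(x)\!)$. Then $aT=T\rho(a)$ for all $a\in A$.

Suppose that $T$ has finite rank. Then $\alpha\in\Z$, and the image of $T$ is a finite-dimensional subspace of $\C[\![x]\!]$. It is killed by some nonzero $R_1\in\D$. So $R_2=R_1S\inv$ preserves $\C[z]$, and hence lies in $\D$. This is case (1).

Suppose that $T$ has infinite rank. Since $\C[z]$ is finitely generated over $\C[\rho(L)]$, there is $v\in\C[z]$ such that $Tv,\,LTv,\,L^2Tv,\dots$ are linearly independent. A nonzero operator of order at most $n$ kills at most $n$ independent elements of $x^\alpha\C(\!(x)\!)$. So $a\in A_n$ is determined by the elements
\[
aL^iTv=T\bigl(\rho(aL^i)v\bigr),\qquad0\leq i\leq n .
\]
Each polynomial $\rho(aL^i)v$ has degree at most $\deg v+(N+1)n$. Hence
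\[
\dim A_n\leq(n+1)\bigl(\deg v+(N+1)n+1\bigr).
\]
This gives $\GK A\leq2$, and equality holds by Theorem \ref{growth} and Lemma \ref{leading}.
\end{proof}

\subsection{Examples}\label{examples}
The first example recovers a classical fact. The others show that the statements above cannot be simplified.

\subsubsection{The First Painlev\'e Equation}
Suppose that $N\geq2$ and that $\ad L$ acts locally finitely on $A$. If a leading coefficient were not a polynomial, the orders of the iterated commutators with $L$ would be unbounded. So $\Oo=\C[x]$. Some leading coefficient then equals $x-x_1$, and its $N$th power shows that $Z\subset\{x_1\}$.

Take $L=\del^2+u$ and $P=\del^3+\frac32u\del+\frac34u'$ with $[P,L]=1$, that is, $u''+3u^2=4x+c$. Multiplication by $P$ changes the parity of the order, so $\Oo_0=\Oo$ and $Z$ is empty. Theorem \ref{main} says that $u$ is meromorphic on $\C$.

\subsubsection{Branching at $Z$}
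Work near $x=1$. Let $h=x^\nu+x^{1-\nu}$ with $2\nu\notin\Z$, and put $R_\pm=\del\pm h'/h$. Then $L_0=R_+R_-=\del^2-\nu(\nu-1)x^{-2}$. Let $A$ be generated by
\[
L=R_-R_+=L_0+2(\log h)''\qquad\text{and}\qquad R_-x^2R_+ .
\]
We have $[L,R_-aR_+]=R_-[L_0,a]R_+$ and $(\ad L_0)^3x^2=0$. So $\Oo=\C[x]$, although the coefficients of $L$ branch at $0$.

\subsubsection{Dimension Three}
The series $u=\sum n!\,x^{n+1}$ satisfies $x^2u'=u-x$. The algebra generated by $\del$, $x$ and $u$ has dimension three and divergent coefficients. So the bound in Theorem \ref{painleve} is sharp.

\subsubsection{The Euler Transform}
The operator $S=\del^{1-c}$ fixes $\del$ and conjugates $x^2\del+cx$ to $x^2\del+(2-c)x$. For $c\notin\Z$ it is not a Darboux transformation, so case (2) of Theorem \ref{moduli} is needed.

\section{Rigidity of Models}\label{rigidity section}
Our goal in this section is to prove Theorem \ref{rigidity}. All three parts rest on one computation.

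\subsection{The Variation of a Coefficient}
Let $\phi$ be a model. For $a\in A_m$, write $\phi(a)=\sum_{k\geq0}c_k(a)\del^{m-k}$. The index $m$ is part of the data: for $a\in A_m$ and $b\in A_n$, we regard $ab$ as an element of $A_{m+n}$ and $[a,b]$ as an element of $A_{m+n-1}$. Put $f=c_0(a)$ and $g=c_0(b)$, and fix $k\geq1$.

By the Leibniz rule, $t=c_k$ satisfies
\begin{align}
t(a)&=0\quad\text{if }a\in A_{m-1},\qquad t(L)=0,\label{t0}\\
t(ab)&=t(a)g+f\,t(b),\label{t1}\\
t([a,b])&=(m-k)\,t(a)g'-n\,t(a)'g+m f\,t(b)'-(n-k)f'\,t(b),\label{t2}
\end{align}
up to error terms. The error terms are universal differential polynomials in the coefficients $c_j$ with $j<k$. In each application below they disappear.

\begin{lemma}\label{variation}
Let $H\supset\Oo$ be a differential $\C$-algebra in which the derivative of some leading coefficient is a unit. Let $\cM$ be an $H$-module with a compatible derivation. Suppose that linear maps $t:A_m\to\cM$, for $m\in\Z$, satisfy \eqref{t0}--\eqref{t2} exactly. Then there is $h\in\cM$ with $h'=0$ such that $t(a)=h\,c_0(a)'$ for all $a$.
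\end{lemma}
\begin{proof}
The identities give $t(La)=t(a)$ and $t([L,a])=Nt(a)'$. The element
\[
NL[a,b]-m\,a[L,b]+n[L,a]b\in A_{m+n+N-1}
\]
has zero top coefficient, so $t$ kills it. By \eqref{t1}, this means that
\[
t([a,b])=m\bigl(t(a)g'+f\,t(b)'\bigr)-n\bigl(t(a)'g+f'\,t(b)\bigr).
\]
Comparing with \eqref{t2}, we find $k\bigl(t(a)g'-f'\,t(b)\bigr)=0$.

Choose $b$ such that $g'$ is a unit, and put $h=t(b)/g'$. Then $t(a)=hf'$ for all $a$. Taking $a=[L,b]$ gives $(hg')'=hg''$, so $h'=0$.
\end{proof}

\subsection{Proof of Parts (1) and (2)}
Suppose that two models $\phi$ and $\psi$ have the same coefficients $c_j$ for $j<k$. The difference of their $k$th coefficients satisfies \eqref{t0}--\eqref{t2} exactly. Lemma \ref{variation} applies with $H=\cM=\C[\![x]\!]$, since some derivative of a nonconstant series is a unit. So this difference is $hf'$ for a constant $h$.

Conjugate $\psi$ by $\del^h$ if $k=1$, and by $1+\frac{h}{1-k}\del^{1-k}$ if $k\geq2$. This fixes $\del^N$, leaves $c_j$ unchanged for $j<k$, and adds $hf'$ to $c_k$. The product of the conjugating operators over all $k$ converges, and (1) follows.

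For (2), take $H=\Hol(\Delta)$ and $\cM=\C[\![x]\!]/H$. Suppose that $c_j$ takes values in $H$ for all $j<k$. Then $c_k$ modulo $H$ satisfies \eqref{t0}--\eqref{t2} exactly, so it equals $hf'$ with $h\in\cM$ and $h'=0$. Every element of $H$ has a primitive in $H$, so differentiation is injective on $\cM$. Thus $h=0$, and (2) follows by induction. \qed

\subsection{Proof of Part (3)}
It suffices to show that the $K$-vector space of $F$-derivations of $K$ is finite-dimensional. We first turn derivations into tangent vectors to the Sato Grassmannian.

Regard $K$ as an abstract field and $x$ as a new variable. In this subsection $\D$, $\cE$ and $V$ are formed over the field of constants $K$. The Taylor homomorphism $c\mapsto\sum c^{(n)}x^n/n!$ from $K$ to $K[\![x]\!]$ gives a homomorphism $\rho:A\to\D$. Choose $U$ such that $\phi=\Ad(U)\circ\rho$ sends $L$ to $\del^N$.

An $F$-derivation $\delta$ of $K$ acts on $\cE$ through the Taylor coefficients. The map $\delta\mapsto\delta\circ\rho$ is $K$-linear. It is injective because the Taylor coefficients of $\rho(A)$ generate $K$.

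Since $\delta$ kills the Taylor series of all leading coefficients, $\theta=\delta\circ\phi$ lowers order. It also satisfies
\[
\theta(ab)=\theta(a)\phi(b)+\phi(a)\theta(b),\qquad\theta(L)=0 .
\]
Suppose that a map with these two properties lowers order by at least $k\geq1$. Comparing $\phi$ with $\phi+\epsilon\theta$, where $\epsilon^2=0$, we see that the coefficient of $\del^{m-k}$ in $\theta(a)$ satisfies \eqref{t0}--\eqref{t2} exactly. By Lemma \ref{variation}, it equals $hf'$ with $h\in K$.

For $k=1$ the constant $h$ is linear in $\delta$. We may therefore restrict to the subspace, of codimension at most one, on which it vanishes. For $k=2,3,\dots$ we subtract $\frac{h}{1-k}[\del^{1-k},\phi(\cdot)]$ in turn. We find that $\delta\circ\phi=[g,\phi(\cdot)]$ for some $g\in\del\inv K[\![\del\inv]\!]$. Consequently
\[
\delta\circ\rho=[b,\rho(\cdot)],\qquad b=U\inv(gU-\delta U)\in\cE_{-1}.
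\]
Since $\delta\circ\rho$ takes values in $\D$, part (3) follows from the next lemma.

\begin{lemma}
The space of $b\in\cE_{-1}$ such that $[b,\rho(A)]\subset\D$ is finite-dimensional over $K$.
\end{lemma}
\begin{proof}
We suppress $\rho$. Such a $b$ induces an $A$-linear map $K[z]\to V/K[z]$. By Sato's criterion this map determines $b$. Since $K[z]$ is free over $K[L]$ on $1,\dots,z^{N-1}$, the operator $b$ is determined by the classes $v_i$ of $bz^i$ for $0\leq i<N$. We represent these classes in $z\inv K[\![z\inv]\!]$.

Take an element of $A$ with nonconstant leading coefficient and order $m$ divisible by $N$. Subtracting a $K$-multiple of $L^{m/N}$, we obtain an operator
\[
P=\del^mf(x)+\del^{m-1}p(x)+\cdots\in KA,\qquad f(0)=0,\quad f'(0)\neq0 .
\]
The polynomial $Pz^i$ has degree at most $m+i-1$. So $Pz^i=\sum_jc_{ij}(L)z^j$, where the $c_{ij}$ are polynomials with $N\deg c_{ij}\leq m+i-j-1$. It follows that
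\begin{equation}\label{companion}
Pv_i\equiv\sum_jc_{ij}(L)v_j\pmod{K[z]} .
\end{equation}

For $b\neq0$, let $n=\min_i(i-\deg v_i)$, and let $e_i$ be the coefficient of $z^{i-n}$ in $v_i$. The $e_i$ are not all zero. If $n\geq m+N$, we may compare coefficients of the negative power $z^{m+i-n-1}$ in \eqref{companion}. This gives
\[
\bigl((n-i)f'(0)+p(0)\bigr)e_i=\sum_j\gamma_{ij}e_j ,
\]
where $\gamma_{ij}$ is the coefficient of $z^{m+i-j-1}$ in $c_{ij}(z^N)$. Thus $nf'(0)$ is an eigenvalue of a fixed matrix, and $n$ is bounded independently of $b$. Hence $b$ is determined by a fixed finite set of coefficients of the $v_i$.
\end{proof}

\section{Analytic Points of the Sato Grassmannian}\label{analytic section}
In this section we prove Theorem \ref{gevrey}. Let $m$ be the order of $P$, and let $f=xe(x)$ be its leading coefficient. The space $W$ has a unique basis
\[
w_n=z^n+\sum_{l\geq0}w_{n,l}\,z^{-l-1},\qquad n\geq0,
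\]
and it is free over $\C[z^N]$ on $w_0,\dots,w_{N-1}$. Fix $0<r_0<r$. Constants below may depend on $W$ and $r_0$.

\subsection{Estimates for the Generators}
Since $Pw_i\in W$ has degree at most $m+i-1$, we can write
\[
Pw_i=\sum_{j<N}c_{ij}(z^N)w_j\qquad(0\leq i<N),
\]
with every term of degree at most $m+i-1$. Put $v_i=z^{-i}w_i$ and multiply by $z^{-m-i}$. The operator $\del^{-m-i}P\del^i$ equals $f$ modulo $\cE_{-1}$ and has radius at least $r$. So the vector $v=(v_i)\in\C[\![z\inv]\!]^N$ satisfies
\begin{equation}\label{fuchs}
fv=Rv,
\end{equation}
where $R$ is a matrix of operators of order at most $-1$ and radius at least $r$.

For $\ell\geq1$, let $V_\ell=z^{-\ell}\C[\![z\inv]\!]^N$. Give it the possibly infinite norm
\[
\Bigl\|\sum_ny_nz^{-n}\Bigr\|=\sum_n|y_n|\frac{r_0^{\,n}}{(n-1)!} .
\]
Since $xz^{-n}=nz^{-n-1}$, the map $x:V_\ell\to V_{\ell+1}$ is bijective and multiplies norms by $r_0$. The function $1/e$ is holomorphic for $|x|<r$. Hence $f\inv:V_{\ell+1}\to V_\ell$ is bounded independently of $\ell$.

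For $j\geq1$ we have $n(n+1)\cdots(n+j-1)\geq n\cdot j!$. So $\del^{-j}x^a$ has norm at most $r_0^{\,j+a}/(\ell\cdot j!)$ on $V_\ell$. Thus $R:V_\ell\to V_{\ell+1}$ has norm $O(1/\ell)$. Fix $\ell$ so large that $f\inv R$ has norm at most $1/2$ on $V_\ell$.

Write $v=v'+v''$, where $v'$ is a polynomial in $z\inv$ and $v''\in V_\ell$. By \eqref{fuchs}, the vector $(R-f)v'=(f-R)v''$ lies in $V_{\ell+1}$. It has finite norm because $v'$ is a polynomial. We have
\[
v''=f\inv Rv''+f\inv(R-f)v' .
\]
The operator $f\inv R$ preserves every $V_{\ell'}$ with $\ell'\geq\ell$. Reducing modulo $V_{\ell'}$, we see that each truncation of $v''$ has norm at most $2\|f\inv(R-f)v'\|$. Hence $\|v''\|<\infty$. As $r_0<r$ was arbitrary, $w_0,\dots,w_{N-1}$ have radius at least $r$. This proves part (1).

\subsection{Estimates for the Affine Coordinates}
\begin{lemma}\label{kernel}
The series
\[
\Phi(t,y)=\sum_{n,l\geq0}w_{n,l}\frac{(-t)^n}{n!}\frac{y^l}{l!}
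\]
converges for $|t|+|y|<r$.
\end{lemma}
\begin{proof}
By part (1), $|w_{i,l}|\leq C(i+l)!\,r_0^{-i-l}$ for $i<N$. It is enough to prove a bound of this form for all $i$.

Expanding $z^Nw_n\in W$ in the basis gives
\[
w_{n+N,l}=w_{n,l+N}-\sum_{i<N}w_{n,i}\,w_{N-1-i,l}.
\]
For $n=n_0+kN$ with $0\leq n_0<N$, iteration yields
\[
w_{n,l}=w_{n_0,l+kN}-\sum_{s=1}^k\sum_{i<N}w_{n-sN,i}\;w_{N-1-i,\,l+(s-1)N}.
\]
Let $d=n+l$. In the double sum, the indices of the first factor add up to $j=n-sN+i$, and those of the second add up to $d-1-j$. Each $j$ in $[0,d-1]$ occurs at most once, and the second factor is covered by part (1).

Put $b_d=\max_{n+l=d}|w_{n,l}|\,r_0^{\,d}/d!$. For $d\geq1$ we obtain
\[
b_d\leq C+\frac{Cr_0}{d}\sum_{j=0}^{d-1}\binom{d-1}{j}\inv b_j\leq C+\frac{3Cr_0}{d}\max_{j<d}b_j .
\]
The factor $3Cr_0/d$ is at most $1/2$ for large $d$, so the $b_d$ are bounded.
\end{proof}

\subsection{The Gelfand-Levitan Equation}
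Write $U=1+\sum_{j\geq1}\del^{-j}s_j(x)$. For any series $s$, the action on $V$ is
\[
s(x)\cdot z^n=\sum_k(-1)^k\binom nks^{(k)}(0)z^{n-k}.
\]
Now treat $x$ as a formal parameter. Summing over $n$ gives
\[
\psi:=\sum_n\frac{(-x)^n}{n!}\,(U\cdot z^n)=e^{-xz}\Bigl(1+\sum_{j\geq1}s_j(x)z^{-j}\Bigr).
\]
In particular $\psi\in W[\![x]\!]$. Put
\[
\kappa(x,y)=\sum_{j\geq0}s_{j+1}(x)\frac{(y-x)^j}{j!}\in\C[\![x,y]\!].
\]
The substitution $z^{-l-1}\mapsto y^l/l!$ takes the negative part of $\psi$ to $\kappa$. By the beta integral, the coefficient of $z^n$ in $\psi$, for $n\geq0$, is
\[
\psi_n=\frac{(-x)^n}{n!}+\sum_{j\geq0}s_{j+1}(x)\frac{(-x)^{n+j+1}}{(n+j+1)!}=\frac{(-x)^n}{n!}-\int_0^x\kappa(x,t)\frac{(-t)^n}{n!}\,dt .
\]
Since $\psi=\sum\psi_nw_n$, comparing negative parts gives
\begin{equation}\label{GL}
\kappa(x,y)+\int_0^x\kappa(x,t)\Phi(t,y)\,dt=\Phi(x,y).
\end{equation}
The integral raises total degree, so \eqref{GL} has only one formal solution.

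Fix $r_1<r/2$, and consider the Banach space of functions that are continuous on $|y|\leq r_1$ and holomorphic inside. For $|x|<r_1$, define
\[
(T_xh)(y)=\int_0^xh(t)\Phi(t,y)\,dt .
\]
By Lemma \ref{kernel}, $T_x$ depends holomorphically on $x$ and maps boundedly to functions holomorphic on a larger disc. So it is compact. Moreover $T_0=0$.

The analytic Fredholm theorem \cite{St} states that $(1+T_x)\inv$ is meromorphic for any holomorphic family of compact operators on a connected domain, provided that it exists at one point. Thus $(1+T_x)\inv\Phi(x,\cdot)$ is a meromorphic function of $x$ with values in our Banach space, and it is holomorphic at $0$. Its Taylor series solves \eqref{GL}, so it equals $\kappa$. Finally,
\[
s_{j+1}(x)=\del_y^j\kappa(x,y)\big|_{y=x},
\]
so the poles of all the $s_j$ are bounded by those of $\kappa$. Letting $r_1$ tend to $r/2$ proves part (2) of Theorem \ref{gevrey}. \qed

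\section{Appendix: Analytic Wave Operators}\label{appendix}
We include a proof of the following well-known refinement of Schur's theorem.

\begin{lemma}\label{wave}
Let $L$ be normalized, with coefficients holomorphic near $0$. Then $ULU\inv=\del^N$ for some $U\in\Volt$ that is analytic at $0$.
\end{lemma}
\begin{proof}
By Section \ref{analytic background}, it suffices to construct $U\inv=\sum_{j\geq0}s_j\del^{-j}$ analytic. Write
\[
e^{-xz}Le^{xz}=z^N+Nz^{N-1}\del+\sum_{i=2}^Nz^{N-i}L_i ,
\]
where $L_i$ has order at most $i$. The equation $LU\inv=U\inv\del^N$ becomes
\[
Ns_j'=-\sum_{i=2}^NL_is_{j+1-i},
\]
with $s_0=1$ and $s_j=0$ for $j<0$. We solve it with $s_j(0)=0$ for $j\geq1$.

Choose $r$ such that the coefficients of $L$ are holomorphic near $|x|\leq r$, and put $\eta=(1-x/r)\inv$. Write $\ll$ for majorization of power series. If $g$ is holomorphic near $|x|\leq r$, then $g\eta^p\ll c_g\eta^p$ for all $p\geq1$.

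We claim that $s_j\ll C^jj!\,\eta^j$ for a suitable $C\geq1$. If this holds for smaller indices, then
\[
L_is_{j+1-i}\ll c\,C^{j-1}(j+1)!\,\eta^{j+1},
\]
where $c$ is independent of $j$ and $C$. Since $\int_0^x\eta^{j+1}\ll(r/j)\eta^j$, we get $s_j\ll2cr\,C^{j-1}j!\,\eta^j$. So any $C\geq\max(1,2cr)$ works. Restricting to $|x|\leq r/2$ gives the required estimate.
\end{proof}

\end{document}
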